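\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Ozeki's bounds on torsion of CM abelian varieties
with values in Lubin-Tate extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a $g$-dimensional CM abelian variety over a $p$-adic field $K$.
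Ozeki bounded explicitly the $p$-primary torsion of $A$ over the composite of $K$
with certain Lubin-Tate extensions, and over $K(\sqrt[p^{\infty}]{K})$.
We give a short proof of his theorems.
It tests each character of the Tate module on a Galois element of its own,
and it uses no crystalline theory.
It also improves the bounds: the factor $(2g)!$ disappears, and the new constant
controls the order of the group as well as its exponent.
\end{abstract}

\section{Introduction}

Fix a prime $p$, a finite extension $K$ of $\Q_p$, and an abelian variety $A$ over $K$
of dimension $g\ge 1$ with potential good reduction.
Over a finite extension of $K$, the torsion of $A$ has explicit bounds;
see Clark and Xarles \cite{CX}.
It also stays finite over some infinite extensions.
This was proved by Imai \cite{Im} for $K(\mu_{p^{\infty}})$,
by Kubo and Taguchi \cite{KT} for the field $K(\sqrt[p^{\infty}]{K})$
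generated by the $p$-power roots of the elements of $K$,
and by Ozeki \cite{Oz1} for many Lubin-Tate extensions.
Suppose now that $A$ has complex multiplication (CM), meaning that some number field $F$
of degree $2g$ embeds in $\Q\otimes\End_{\overline{K}}A$.
Ozeki showed in \cite{Oz2} that the torsion over $K(\sqrt[p^{\infty}]{K})$ is then
bounded in terms of $K$ and $g$.
In \cite{Oz3} he made the bound on its $p$-part explicit and treated Lubin-Tate extensions.
Recently Ozeki and Yoshida \cite{OY} obtained structure theorems without the CM hypothesis,
for odd $p$ and under restrictions on the ramification of $K$.

The aim of this paper is to give a simpler proof of the main theorem of \cite{Oz3}.
Let $k$ be a $p$-adic field whose residue field has $q_k$ elements,
let $\pi$ be a uniformizer of $k$, and let $k_{\pi}$ be the corresponding
Lubin-Tate extension. Write $d_L=[L:\Q_p]$ for a $p$-adic field $L$, and put
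\begin{align*}
\beta&:=q_k^{-1}\Nr_{k/\Q_p}(\pi)\in\Z_p^{\times},\\
\Phi(g)&:=\max\{m\ge 1\mid \varphi(m)\text{ divides }2g\},\\
H(g)&:=\gcd\{\sharp\mathrm{GSp}_{2g}(\Z/N\Z)\mid N\ge 3\},
\end{align*}
where $\varphi$ is Euler's function.

\begin{theorem}[a special case of Theorem \ref{refined}]
\label{main}
Suppose that
\begin{itemize}
\item[{\rm (i)}] $\beta$ is a root of unity, of order $\mu$, and
\item[{\rm (ii)}] $\gcd(d_k,(2g)!)=1$.
\end{itemize}
Then every $g$-dimensional CM abelian variety $A$ over a $p$-adic field $K$ satisfies
$$
\sharp A(Kk_{\pi})[p^{\infty}]\le p^C,\qquad
C:=4g\cdot\Phi(g)H(g)\cdot\mu\cdot d_{Kk}.
$$
Consequently $A(Kk_{\pi})[p^{\infty}]\subset A[p^C]$.
\end{theorem}

Theorem 1.1 of \cite{Oz3} is the last inclusion, under the same hypotheses,
with the larger constant
$$
2g^2\cdot(2g)!\cdot\Phi(g)H(g)\cdot\mu\cdot d_{Kk}+12g^2-18g+10.
$$
In the same way, Theorem \ref{refined} below contains the refined version
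\cite[Theorem 3.1]{Oz3}, and the next result contains \cite[Theorem 1.2]{Oz3}.

\begin{theorem}
\label{kummer}
Every $g$-dimensional CM abelian variety $A$ over a $p$-adic field $K$ satisfies
$$
\sharp A(K(\sqrt[p^{\infty}]{K}))[p^{\infty}]\le p^C,\qquad
C:=4g\cdot(\Phi(g)H(g))^2\cdot p^{1+v_p(d_K)}d_K.
$$
\end{theorem}

Our framework is that of \cite{Oz2} and \cite{Oz3}.
One passes to a field of good reduction, splits the Tate module into characters $\psi_i$,
and sorts them by their Hodge-Tate weights.
Characters of constant weight are handled by the Weil bound and duality,
and the others by units of norm one, built with the exponential and estimated with the
different. The commutator argument for Theorem \ref{kummer} also comes from those papers.
We depart from them at three points.

\begin{itemize}
\item Ozeki bounds $v_p(\det(\sigma-1))$ for a single Galois element $\sigma$,
which has to suit all the $\psi_i$ at once.
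Finding it takes the inductive construction and the pigeonhole argument of
\cite[Theorem 2.3]{Oz3}, the technical core of that paper.
No such element is needed: by a standard d\'evissage (Lemma \ref{devissage}),
each character may be tested on a different element.
\item For one character, a suitable unit is given by one formula
(Proposition \ref{unit}).
The fields of values of the characters need not be adjoined to the base field,
and this removes the factor $(2g)!$.
\item We compare the characters of constant weight with Frobenius through
the reduction map on torsion points.
This replaces the crystalline comparison theorem and the computation of
Frobenius on $D_{\mathrm{cris}}$ of a character.
\end{itemize}

Apart from standard facts on local fields and formal groups, we use
local class field theory, the Weil bound, Tate's theorem on locally algebraic characters,
and results of Serre-Tate and Silverberg. No result of Ozeki's papers is assumed.
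The application to number fields in \cite[Section 4]{Oz3} needs only the cyclotomic case
of the local bounds (Corollary \ref{cyclotomic}), and we do not repeat it.

\vspace{5mm}
\noindent
{\bf Notation :}
A $p$-adic field is a finite extension of $\Q_p$ inside a fixed algebraic closure $\Qbar$,
whose valuation $v_p$ satisfies $v_p(p)=1$.
For such a field $L$, the symbols $\cO_L$, $e_L$, $f_L$, $G_L$ and $I_L$ stand for
its ring of integers, absolute ramification index, absolute residue degree,
absolute Galois group and inertia group, and $\Gamma_L$ is the set of
$\Q_p$-embeddings $L\to\Qbar$. We put $d_{L/k}=[L:k]$.
Whenever $G_L$ acts through $\Gal(L^{\mathrm{ab}}/L)$, we let $L^{\times}$ act through
the Artin map, normalized to send uniformizers to arithmetic Frobenius elements.
We write $\log$ and $\exp$ for the $p$-adic logarithm and exponential,
and $\log_p$ for the real logarithm to base $p$.

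\section{Estimates of $p$-adic valuations of character values}

We begin with the d\'evissage. Its point is that the elements $u_i$ need not coincide.

\begin{lemma}
\label{devissage}
Let a group $U$ act linearly on a free $\Z_p$-module $T$ of rank $r$,
and put $V=T\otimes\Q_p$.
Suppose that $V\otimes_{\Q_p}M\simeq\bigoplus_{i=1}^rM(\psi_i)$
for a $p$-adic field $M$ and characters $\psi_i\colon U\to M^{\times}$.
Then, for all $u_1,\dots,u_r\in U$,
$$
\log_p\sharp(V/T)^U\le\sum_{i=1}^rv_p(\psi_i(u_i)-1).
$$
\end{lemma}

\begin{proof}
Intersecting $T\otimes\cO_M$ with the subspaces $M(\psi_1)\oplus\dots\oplus M(\psi_i)$
gives a $U$-stable filtration with quotients $\cO_M(\psi_i)$.
Hence $W:=(V/T)\otimes_{\Z_p}\cO_M$ has a $U$-stable filtration with quotients
$(M/\cO_M)(\psi_i)$.
The invariants of the $i$-th quotient are killed by $\psi_i(u_i)-1$,
so there are at most $p^{d_Mv_p(\psi_i(u_i)-1)}$ of them.
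As taking invariants is left exact, $\sharp W^U$ is at most the product of these numbers.
Since $W\simeq(V/T)^{\oplus d_M}$ as a $U$-module, the lemma follows.
\end{proof}

Let $L$ and $E$ be $p$-adic fields and $S$ a subset of $\Gamma_L$.
We say that a continuous character $\psi\colon L^{\times}\to E^{\times}$
has {\it type $S$} if $\psi(u)=\prod_{\tau\in S}\tau(u)^{-1}$
for all $u$ in some open subgroup of $\cO_L^{\times}$.
Every unit has a positive power in that subgroup, so
\begin{equation}
\label{log}
\log\psi(u)=-\sum_{\tau\in S}\tau(\log u)\qquad\text{for all }u\in\cO_L^{\times}.
\end{equation}
By the linear independence of embeddings, $\psi$ determines $S$.

\begin{proposition}
\label{unit}
Let $L/k$ be an extension of $p$-adic fields, and let
$\psi\colon L^{\times}\to E^{\times}$ have type $S\ne\emptyset,\Gamma_L$.
If $d_E$ is prime to $d_k$, then there is $u\in\ker\Nr_{L/k}$ such that
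$$
v_p(\psi(u^w)-1)\le 3+2\log_p(wd_L)\qquad\text{for all integers }w\ge 1.
$$
\end{proposition}

\begin{proof}
For $\gamma\in G_E$, the character $\psi=\gamma\circ\psi$ also has type $\gamma S$.
Thus $S$ is stable under $G_E$.
Since $d_E$ and $d_k$ are coprime, $E\otimes_{\Q_p}k$ is a field,
which means that $G_E$ is transitive on $\Gamma_k$.
Hence $S$ meets all fibres of the restriction map $\Gamma_L\to\Gamma_k$
in the same number $m$ of elements, and $1\le m\le d_L$.

For $y\in\cO_L$, put
$$
u_y:=\exp\bigl(2p\,(\Tr_{L/k}(y)-d_{L/k}\,y)\bigr).
$$
The argument of $\exp$ has trace zero over $k$, so $\Nr_{L/k}(u_y)=1$.
By \eqref{log},
$$
\log\psi(u_y)=2p\,\lambda(y),\qquad\text{where}\quad
\lambda(y):=d_{L/k}\sum_{\tau\in S}\tau(y)-m\sum_{\tau\in\Gamma_L}\tau(y).
$$
Let $(y_j)$ be a $\Z_p$-basis of $\cO_L$ and $(y_j^*)$ its dual basis for $\Tr_{L/\Q_p}$.
Then the matrices $(\tau(y_j))_{\tau,j}$ and $(\tau(y_j^*))_{j,\tau}$ are inverse to each other.
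Choosing $\tau_0\in\Gamma_L\smallsetminus S$, we get
$$
\sum_j\lambda(y_j)\,\tau_0(y_j^*)=-m.
$$
The $y_j^*$ lie in the inverse different of $L/\Q_p$, and the different has valuation
less than $1+v_p(e_L)$
\cite[Chapter III, \S 6, Proposition 13 and the remark after it]{Se1}.
So $v_p(\lambda(y_j))\le v_p(pe_Lm)$ for some $j$. For $u:=u_{y_j}$ this gives
$$
v_p(\log\psi(u^w))\le v_p(2p^2we_Lm)\le 3+2\log_p(wd_L).
$$
If $v_p(\psi(u^w)-1)\le 1$ there is nothing to prove.
Otherwise $v_p(\psi(u^w)-1)=v_p(\log\psi(u^w))$, and we are done.
\end{proof}

\section{Proofs of the main theorems}

We prove Theorem \ref{main} in the following form,
in which $\beta$ only has to be close to a root of unity.

\begin{theorem}
\label{refined}
Let $K$ and $k$ be $p$-adic fields, $\pi$ a uniformizer of $k$,
and $g,\mu\ge 1$ integers. Suppose that
\begin{itemize}
\item[{\rm (i)}] $v_p(\beta^{\mu}-1)>2g\cdot\Phi(g)H(g)\cdot\mu\cdot d_{Kk/k}f_k$, and
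\item[{\rm (ii)}] $\gcd(d_k,(2g)!)=1$.
\end{itemize}
Then every $g$-dimensional CM abelian variety $A$ over $K$ satisfies
$$
\sharp A(Kk_{\pi})[p^{\infty}]\le p^C,\qquad
C:=4g\cdot\Phi(g)H(g)\cdot\mu\cdot d_{Kk}.
$$
\end{theorem}

Condition (i) of \cite[Theorem 3.1]{Oz3} has $g\cdot(2g)!$ in place of $2g$,
so it implies ours.

\subsection{A special case}
\label{special}

In this subsection, $L$ is a finite extension of $k$, and $A$ is a $g$-dimensional
abelian variety over $L$ with good reduction and with an embedding
$F\to\Q\otimes\End_LA$ of a number field of degree $2g$.
Put $T=T_p(A)$ and $V=V_p(A)$, so that $A[p^{\infty}]=V/T$.

The space $V$ is free of rank one over $F\otimes\Q_p$ \cite[\S 4, Theorem 5]{ST},
so $G_L$ acts on it through $(F\otimes\Q_p)^{\times}$.
In particular $L^{\times}$ acts on $A[p^{\infty}]$.
The $2g$ homomorphisms $F\otimes\Q_p\to\Qbar$ give a decomposition
$$
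V\otimes_{\Q_p}M\simeq\bigoplus_{i=1}^{2g}M(\psi_i)
$$
over a large $p$-adic field $M$, and each $\psi_i$ takes values in a $p$-adic field
of degree at most $2g$.

We use two theorems of Tate.
First, $V$ is a Hodge-Tate representation with weights $0$ and $1$ \cite[\S 4]{Ta}.
Second, a Hodge-Tate character of $G_L$ agrees on an open subgroup of $\cO_L^{\times}$ with
$u\mapsto\prod_{\tau\in\Gamma_L}\tau(u)^{-n_{\tau}}$, where each $n_{\tau}$ is one of its
weights \cite[Chapter III, \S 1.2 and Appendix A.5, Theorem 2]{Se2}.
Together they say that each $\psi_i$ has a type $S_i\subset\Gamma_L$.

For an integer $w\ge 1$, put
$$
U_w:=\{x^w\mid x\in\pi^{\Z}\cdot\ker\Nr_{L/k}\}\subset L^{\times}.
$$
An element $x\in L^{\times}$ acts on $k^{\mathrm{ab}}$ as $\Nr_{L/k}(x)\in k^{\times}$ does,
and $\pi\in k^{\times}$ acts trivially on $k_{\pi}$. Therefore
\begin{equation}
\label{fix}
U_w\text{ acts trivially on }Lk_{\pi}.
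\end{equation}

\begin{proposition}
\label{good}
Put $n=wd_{L/k}f_k$. If $v_p(\beta^w-1)>g(n+2)$ and $\gcd(d_k,(2g)!)=1$, then
$$
\log_p\sharp A[p^{\infty}]^{U_w}\le 2g\bigl(n+5+2\log_p(wd_L)\bigr).
$$
The right-hand side is at most $4gB$ for every $B\ge\max\{wd_L,16\}$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{devissage}, choosing $u_i\in U_w$ according to the type $S_i$.

\medskip
(I) {\it The characters with $S_i\ne\emptyset,\Gamma_L$.}
Every positive integer up to $2g$ is prime to $d_k$.
So Proposition \ref{unit} provides, for each such $i$, an element $u_i\in U_w$ with
\begin{equation}
\label{est1}
v_p(\psi_i(u_i)-1)\le 3+2\log_p(wd_L).
\end{equation}

(II) {\it The characters with $S_i=\emptyset$.}
We take $u_i=\pi^w$. Its norm to $\Q_p$ has valuation $n$,
so it acts on $\overline{\F}_p$ as the $p^n$-th power map $\phi$.
The characters in question are all trivial on some open subgroup $J$ of $I_L$.

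Let $\bar{A}$ be the reduction of $A$.
We claim that the $G_L$-equivariant reduction map $V\to V_p(\bar{A})$ is injective on $V^J$.
The completion of the fixed field of $J$ is discretely valued;
let $\mathfrak{m}$ be its maximal ideal.
A nonzero vector of $V^J$ that reduces to zero would give points of arbitrarily large
$p$-power order in the formal group $\hat{A}(\mathfrak{m})$.
This is impossible, because $p^s\hat{A}(\mathfrak{m})\subset\hat{A}(\mathfrak{m}^s)$,
and the formal logarithm shows that $\hat{A}(\mathfrak{m}^s)$ is torsion free for large $s$.

By the claim, the numbers $\psi_i(\pi^w)$ with $S_i=\emptyset$ occur, with multiplicity,
among the eigenvalues of $\phi$ on $T_p(\bar{A})$.
All these eigenvalues are integral, and the kernel of $\phi-1$ on
$V_p(\bar{A})/T_p(\bar{A})$ is $\bar{A}(\F_{p^n})[p^{\infty}]$. Hence
\begin{equation}
\label{est2}
\sum_{S_i=\emptyset}v_p(\psi_i(\pi^w)-1)
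\le v_p\bigl(\det(\phi-1\mid T_p(\bar{A}))\bigr)
=v_p(\sharp\bar{A}(\F_{p^n}))\le g(n+2).
\end{equation}
The last step is the Weil bound
$\sharp\bar{A}(\F_{p^n})\le(1+p^{n/2})^{2g}\le p^{g(n+2)}$.

\medskip
(III) {\it The characters with $S_i=\Gamma_L$.}
Again we take $u_i=\pi^w$.
The cyclotomic character $\chi$ is given on $L^{\times}$ by
$\chi(x)=p^{v_p(\Nr_{L/\Q_p}(x))}\Nr_{L/\Q_p}(x)^{-1}$.
Thus it has type $\Gamma_L$, and $\chi(\pi^w)=\beta^{-wd_{L/k}}$.
A polarization gives $V\simeq V^{\vee}(1)$, so the characters $\psi_i':=\chi\psi_i^{-1}$
are a permutation of the $\psi_i$. The type of $\psi_i'$ is $\Gamma_L\smallsetminus S_i$.
If $S_i=\Gamma_L$, then \eqref{est2} and the hypothesis on $\beta$ give
$$
v_p(\psi_i'(\pi^w)-1)\le g(n+2)<v_p(\chi(\pi^w)-1).
$$
As $\psi_i'(\pi^w)$ is a unit, it follows that
$$
v_p(\psi_i(\pi^w)-1)=v_p(\chi(\pi^w)-\psi_i'(\pi^w))=v_p(\psi_i'(\pi^w)-1).
$$
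Summing over these $i$ and using \eqref{est2} once more, we obtain
\begin{equation}
\label{est3}
\sum_{S_i=\Gamma_L}v_p(\psi_i(\pi^w)-1)\le g(n+2).
\end{equation}

At most $2g$ characters fall under (I), so \eqref{est1}, \eqref{est2} and \eqref{est3}
add up to the first assertion.
The second holds because $n\le wd_L\le B$, and $5+2\log_2B\le B$ for $B\ge 16$.
\end{proof}

\subsection{The general case}

The passage to the situation of Section \ref{special} is the same as in
\cite[Theorem 3.5]{Oz3}. We derive it from the original sources.

\begin{lemma}
\label{basechange}
Let $A$ be a $g$-dimensional abelian variety over a $p$-adic field $K$, with CM by $F$.
There is an extension $L/K$ of degree at most $\Phi(g)H(g)$ over which
$A$ has good reduction and the action of $F$ is defined.
\end{lemma}

\begin{proof}
By Silverberg \cite[Theorem 4.1]{Si}, all endomorphisms of $A$ are defined over
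an extension $K'/K$ of degree dividing $H(g)$.
Fix a prime $\ell\ne p$. By Serre and Tate \cite[\S 4, Theorems 5 and 6]{ST},
$G_{K'}$ acts on $V_{\ell}(A)$ through a character $\rho$ with values in
$(F\otimes\Q_{\ell})^{\times}$, and $\rho(I_{K'})=\rho(\cO_{K'}^{\times})$
is a group of roots of unity in $F$.
Its order $m$ satisfies $\varphi(m)\mid 2g$, so $m\le\Phi(g)$.
A uniformizer and the kernel of $\rho$ on $\cO_{K'}^{\times}$ generate an open subgroup
of index $m$ in $K'^{\times}$. Let $L$ be its class field.
Then $[L:K']=m$ and $\rho(I_L)=\rho(\Nr_{L/K'}\cO_L^{\times})=1$.
So $A$ has good reduction over $L$ by the criterion of N\'eron-Ogg-Shafarevich
\cite[\S 1, Theorem 1]{ST}.
\end{proof}

We note that $\Phi(g)H(g)\ge 24$. Indeed $\Phi(g)\ge 6$, and $4$ divides $H(g)$ because
$\left(\begin{smallmatrix}0&1_g\\-1_g&0\end{smallmatrix}\right)$
has order $4$ modulo every $N\ge 3$.

\begin{proof}[Proof of Theorem \ref{refined}]
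Choose $L$ by applying Lemma \ref{basechange} to $A$ over $Kk$, and take $w=\mu$.
The number $N:=\Phi(g)H(g)\mu d_{Kk/k}f_k$ is at least $2$ and at least $n=\mu d_{L/k}f_k$.
So (i) gives $v_p(\beta^{\mu}-1)>2gN\ge g(n+2)$.
By \eqref{fix}, $A(Kk_{\pi})[p^{\infty}]$ is contained in $A[p^{\infty}]^{U_{\mu}}$.
Now apply Proposition \ref{good} with $B=\Phi(g)H(g)\mu d_{Kk}$.
\end{proof}

Theorem \ref{main} is the case $\beta^{\mu}=1$.
For $(k,\pi)=(\Q_p,p)$ we have $k_{\pi}=\Q_p(\mu_{p^{\infty}})$ and $\beta=1$,
and the theorem reads as follows.

\begin{corollary}
\label{cyclotomic}
Every $g$-dimensional CM abelian variety $A$ over a $p$-adic field $K$ satisfies
$$
\sharp A(K(\mu_{p^{\infty}}))[p^{\infty}]\le p^{4g\Phi(g)H(g)d_K}.
$$
\end{corollary}

\begin{proof}[Proof of Theorem \ref{kummer}]
Let $(k,\pi)=(\Q_p,p)$, choose $L/K$ by Lemma \ref{basechange}, and put
$\hat{L}=L(\sqrt[p^{\infty}]{L})$.
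Let $w$ be the number of $p$-power roots of unity in $L$.
Then $v_p(\chi(\sigma)-1)=v_p(w)$ for some $\sigma\in\Gal(\hat{L}/L)$.
By Kummer theory, $\Delta:=\Gal(\hat{L}/L(\mu_{p^{\infty}}))$ is an abelian pro-$p$ group,
and $\sigma\delta\sigma^{-1}\delta^{-1}=\delta^{\chi(\sigma)-1}$ for $\delta\in\Delta$.
So every $w$-th power in $\Delta$ is a commutator.
It therefore acts trivially on $A(\hat{L})[p^{\infty}]$, where the Galois action is abelian.
By \eqref{fix}, each element of $U_1$ acts on this group as some element of $\Delta$ does.
Hence
$$
A(K(\sqrt[p^{\infty}]{K}))[p^{\infty}]\subset A(\hat{L})[p^{\infty}]
\subset A[p^{\infty}]^{U_w}.
$$
Since $\varphi(w)$ divides $d_L$, we have $w\le p^{1+v_p(d_L)}\le p^{1+v_p(d_K)}d_{L/K}$.
Thus Proposition \ref{good} applies with $B=(\Phi(g)H(g))^2p^{1+v_p(d_K)}d_K$.
\end{proof}

\begin{remark}
The main term $2gn$ in Proposition \ref{good} cannot be lowered.
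Let $L/\Q_p$ be unramified with residue field $\F_q$, and take $(k,\pi,w)=(\Q_p,p,1)$,
so that $q=p^n$.
There is an ordinary elliptic curve over $\F_q$ with exactly $q$ points
\cite[Theorem 4.1]{Wa}.
Its canonical lift $\mathcal{E}$ over $L$ has CM, and
$\mathcal{E}[q]\simeq\Z/q\Z\times\mu_q$ because its connected-\'etale sequence splits
\cite[Chapter V, \S 3]{Me}.
The CM abelian variety $A=\mathcal{E}^g$ therefore has at least $p^{2gn}$ points of
$p$-power order over $L(\mu_{p^{\infty}})$.
In particular, the exponent in Corollary \ref{cyclotomic} is optimal
up to the factor $2\Phi(g)H(g)$.
\end{remark}

\end{document}
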